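\documentclass{amsart}
\usepackage[letterpaper, margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\Nul}{\mathcal{N}}
\newcommand{\sH}{\mathsf{H}}
\newcommand{\sa}{\mathsf{a}}
\newcommand{\bg}{\mathbf{g}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\del}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\mKN}{m_{\mathrm{KN}}}
\newcommand{\mADM}{m_{\mathrm{ADM}}}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\tr}{tr}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}
\allowdisplaybreaks

\title{The sharp Penrose inequality with angular momentum and charge at null infinity}
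\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove the Kerr--Newman Penrose inequality $m^2\geq \A/(16\pi)+\Q^2/2+\pi(\Q^4+4\J^2)/\A$ for the Bondi mass of axisymmetric electrovacuum spacetimes, on the usual branch $\A\geq4\pi\sqrt{\Q^4+4\J^2}$. It holds for every weakly trapped axisymmetric sphere on a smooth null hypersurface reaching past null infinity. It also holds for outermost, outer area-minimizing horizons in hyperboloidal slices, which may carry radiation. In both settings we obtain the sharp mass-angular momentum-charge inequality. The main step is an exact asymptotically flat extension of the Einstein--Maxwell constraints across a large sphere, which creates no new horizon and adds almost no mass. This reduces the problem to the recent asymptotically flat theorem of OpenAI.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

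An \emph{electrovacuum initial data set} $(M,g,k,\E,\B)$ is an oriented Riemannian 3-manifold with a symmetric 2-tensor and two vector fields, all smooth, such that
\begin{equation}\label{constraints}
\begin{gathered}
R_g+(\tr_gk)^2-|k|^2=2(|\E|^2+|\B|^2),\qquad \Div_g\big(k-(\tr_gk)g\big)=2(\E\times\B)^\flat,\\
\Div_g\E=\Div_g\B=0.
\end{gathered}
\end{equation}
We use the sign conventions of \cite{OAIa}. In particular $k(X,Y)=\bg(\nabla_Xn,Y)$, where $\bg$ is the spacetime metric and $n$ is the future unit normal. A data set or spacetime is \emph{axisymmetric} if a circle action, with generator $\eta$ of period $2\pi$, preserves all of its fields. By a \emph{sphere} we always mean an invariant 2-sphere on which the action is the standard rotation.

A surface with outward normal $\nu$ and mean curvature $H$ has \emph{null expansions} $\theta_\pm=H\pm\tau$, where $\tau$ is the tangential trace of $k$. It is \emph{weakly trapped} if $\theta_+\leq0$, a \emph{marginally outer trapped surface} (MOTS) if $\theta_+=0$, and \emph{untrapped} if $\theta_+>0$ and $\theta_->0$. The \emph{charges} $\Q_e,\Q_b$ of a sphere $S$ are the fluxes of $\E,\B$ divided by $4\pi$, and $\Q^2=\Q_e^2+\Q_b^2$. After a constant duality rotation we may suppose that $\Q_b=0$. Then $\langle\B,\nu\rangle dA=da$ for an invariant 1-form $a$ on $S$, and the \emph{angular momentum} is
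\begin{equation}
\J=\frac1{8\pi}\int_Sk(\nu,\eta)\,dA+\frac1{4\pi}\int_Sa(\eta)\langle\E,\nu\rangle\,dA.
\end{equation}
Both $\Q$ and $\J$ agree on homologous spheres, and neither depends on the invariant slice through $S$.

Penrose's test of cosmic censorship \cite{Pen73} predicts that a black hole of area $\A$ has at least the mass of the Kerr--Newman solution with the same $\A$, $\Q$ and $\J$:
\begin{equation}\label{conj}
m\geq\mKN(\A):=\left[\frac{\A}{16\pi}+\frac{\Q^2}2+\frac{\pi(\Q^4+4\J^2)}{\A}\right]^{1/2}
\qquad\text{for}\quad\A\geq\A_0:=4\pi\sqrt{\Q^4+4\J^2}.
\end{equation}
The function $\mKN$ is increasing on $[\A_0,\infty)$. Since radiation removes energy, the prediction is strongest when $m$ is the Bondi mass. Penrose's own formulation concerned a null hypersurface coming in from past null infinity.

For the ADM mass, the time-symmetric inequality is due to Huisken--Ilmanen \cite{HI01} and Bray \cite{Bra01}, and with charge to Khuri--Weinstein--Yamada \cite{KWY17}. Rotating maximal data were studied by Dain \cite{Dai08}, Schoen--Zhou \cite{SZ13} and Khuri--Sokolowsky--Weinstein \cite{KSW19}, among others. Two recent preprints of OpenAI prove the spacetime inequality \cite{OAIb} and, for asymptotically flat axisymmetric electrovacuum data, the full inequality \eqref{conj} \cite{OAIa}.

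Less is known at null infinity. The null Penrose inequality has been studied with $\J=0$, for special backgrounds or under assumptions on a foliation; see \cite{LV83,Sau08,BW14,MS16,Roe21}. For hyperboloidal slices, Cha--Khuri--Sakovich \cite{CKS16} reduced several mass inequalities, including ones with angular momentum, to the solvability of coupled elliptic systems. Allen--Bryden--Kazaras--Khuri \cite{ABKK25} proved the neutral inequality with a small universal constant, and the sharp neutral inequality in the class of \cite{CKS16} is obtained in \cite{OAIc}. With rotation, the best result we know is that of Ng \cite{Ng26}. It allows matter and general horizons. However, its constant is about $3.4\times10^{-4}$, it assumes that $\eta$ is twist-free, and its angular momentum term involves an auxiliary radius in place of the horizon area.

Our purpose is to prove \eqref{conj} itself for the Bondi mass. Consider an invariant hypersurface in an axisymmetric electrovacuum spacetime. We say that it \emph{reaches null infinity} if two conditions hold. First, the spacetime has a smooth conformal completion by a piece of future or past null infinity, to which the Maxwell 2-form and the circle action extend. Second, the hypersurface extends smoothly and meets this boundary transversally in a spherical cross-section.

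Each invariant unit round metric $\sigma$ in the conformal class of the cross-section then determines Bondi--Sachs coordinates \cite{TW66,MW16}, with $\eta=\del_\phi$ and with the cross-section at $u=0$. Up to time reversal,
\begin{equation}\label{bondi}
\begin{gathered}
\bg=-\frac Vre^{2\beta}du^2-2e^{2\beta}du\,dr+r^2q_{AB}(dx^A-U^Adu)(dx^B-U^Bdu),\qquad\det q=\det\sigma,\\
q=\sigma+\frac Cr+O(r^{-2}),\quad V=r-2\mu_B+O(r^{-1}),\quad\beta=O(r^{-2}),\quad U=-\frac{(\Div_\sigma C)^\sharp}{2r^2}+O(r^{-3}),
\end{gathered}
\end{equation}
where $C$ is trace-free and the expansions are smooth in $(u,1/r,x)$. The \emph{Bondi energy} and \emph{momentum} are
\[
E=\frac1{4\pi}\int_{S^2}\mu_B\,d\sigma,\qquad P=\frac1{4\pi}\int_{S^2}\mu_Bx_3\,d\sigma,
\]
evaluated at $u=0$. The other two components of the momentum vanish by symmetry. The choices of $\sigma$ are related by boosts along the axis, under which $(E,P)$ transforms as a Lorentz vector. The \emph{Bondi mass} is $m=\sqrt{E^2-P^2}$.

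\begin{theorem}\label{thm:null}
Let $\Nul\cong[0,\infty)\times S^2$ be a smooth invariant null hypersurface in an axisymmetric electrovacuum spacetime. Suppose that its generators leave the spacelike sphere $S=\del\Nul$ toward the past, and that $\Nul$ reaches past null infinity. If $S$ has nonpositive expansion along its future null normal transverse to $\Nul$, then $E>|P|$ and
\begin{equation}\label{main:null}
m\geq\mKN\big(\max\{\A,\A_0\}\big),
\end{equation}
where $\A,\Q,\J$ are the area, charge and angular momentum of $S$.
\end{theorem}

Here $S$ need not be outermost or stable, and no condition is placed on the shear, torsion or foliations of $\Nul$. Inequality \eqref{main:null} is equivalent to the pair
\begin{equation}\label{pair}
m^2\geq\frac{\Q^2+\sqrt{\Q^4+4\J^2}}2,\qquad\A\leq8\pi\left(m^2-\frac{\Q^2}2+\sqrt{m^4-m^2\Q^2-\J^2}\right).
\end{equation}

We turn to spacelike slices. An \emph{exterior} is a data set on $M\cong[0,\infty)\times S^2$, with boundary $S$. An \emph{enclosing surface} is the full compact smooth boundary of a closed connected region $D\subset M$ containing the end, with normal pointing into $D$. It may be disconnected and may touch $S$. We call $S$ a \emph{horizon} if
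\begin{itemize}
\item $S$ is a MOTS,
\item no enclosing surface in the interior of $M$ is weakly trapped, and
\item no enclosing surface has area less than $|S|$.
\end{itemize}
These are the boundary hypotheses of \cite{OAIa}.

Hyperboloidal ends can also be described without a spacetime. Let $b=(1+r^2)^{-1}dr^2+r^2\sigma$ be the hyperbolic metric. An exterior is \emph{asymptotically hyperboloidal} if its end has an equivariant chart in which $e=g-b$ and $\varpi=k-g$ satisfy
\begin{equation}\label{AH}
|e|_b+|\varpi|_b=O(r^{-3}),\qquad|\E|_b+|\B|_b=O(r^{-2}).
\end{equation}
The same bounds are required after any number of Lie derivatives along smooth vector fields on the closed Poincar\'e ball that are tangent to its boundary. This class is invariant under boosts and contains the smooth Wang asymptotics of the type used in \cite{Ng26}. Here $E$ and $P$ are the values of
\begin{equation}\label{AHmass}
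\lim_{r\to\infty}\frac1{16\pi}\int_{\Sigma_r}\Big[W(\Div_be-d\tr_be)+\tr_b(e+2\varpi)\,dW-(e+2\varpi)(\nabla W,\cdot)\Big](\nu)\,dA
\end{equation}
for $W=\sqrt{1+r^2}$ and $W=rx_3$, where $\Sigma_r$ is the coordinate sphere. The limits exist and form a Lorentz vector \cite{CJL04,Mic11}.

\begin{theorem}\label{thm:hyp}
Let $(M,g,k,\E,\B)$ be an axisymmetric electrovacuum exterior whose boundary is a horizon of area $\A$. Suppose that it is asymptotically hyperboloidal, or that it is induced on a spacelike hypersurface which reaches null infinity. Then $E>|P|$, $\A\geq\A_0$, and
\begin{equation}
m^2\geq\frac{\A}{16\pi}+\frac{\Q^2}2+\frac{\pi(\Q^4+4\J^2)}{\A}.
\end{equation}
In particular \eqref{pair} holds.
\end{theorem}

The second alternative allows nonzero Bondi shear and news. Thus, for as long as such slices exist, radiation cannot lower the Bondi mass below the Kerr--Newman value, and cannot overspin the black hole.

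\begin{remark}
The inequalities are sharp. In a subextremal Kerr--Newman spacetime the Boyer--Lindquist spheres with $r>r_+$ are untrapped. Bend the slice $t=0$ at large $r$ into a graph $t=t(r)$ reaching null infinity. By Lemma~\ref{lem:fol} the bifurcation sphere is a horizon of this slice, and equality holds in Theorem~\ref{thm:hyp}. The ingoing light cones of Kerr constructed in \cite{PI98}, cut off at the future horizon, give equality in Theorem~\ref{thm:null}.
\end{remark}

\begin{remark}
We do not treat additional matter fields, and we do not classify the case of equality. Both theorems use the preprints \cite{OAIa,OAIb} through the statement recorded as Theorem~\ref{thm:AF}. Sections~\ref{sec:spheres} and~\ref{sec:ext} and Proposition~\ref{prop:null} are independent of them.
\end{remark}

The idea of replacing a hyperboloidal end by a flat one is that of \cite{OAIc}, where the replacement preserves the dominant energy condition. For \eqref{conj} this is not enough, since the theorem of \cite{OAIa} needs the exact equations \eqref{constraints}, the symmetry, a horizon, and vanishing linear momentum. Theorem~\ref{thm:ext} provides an extension with all of these properties. It requires smallness only of quantities defined on a single sphere, which is why radiation causes no difficulty.

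The construction combines R\'acz's parabolic--hyperbolic form of the constraints \cite{Rac16} with Bartnik's quasi-spherical metrics \cite{Bar93}; see also \cite{Sha05}. The linear momentum is cancelled by an electromagnetic pulse, in the spirit of obstruction-free gluing \cite{CR22,MOT23}. For Theorem~\ref{thm:null} we also tilt $\Nul$ to a spacelike slice and locate a horizon there, using a perturbation of the flow of Roesch--Scheuer \cite{RS22}.

\section{Large spheres at null infinity}\label{sec:spheres}

Let $\Sigma$ be an untrapped sphere with induced metric $\gamma$. Define
\begin{equation}\label{def:Ha}
\sH=\sqrt{\theta_+\theta_-},\qquad\sa=k(\nu,\cdot)|_{T\Sigma}-\tfrac12\,d\log(\theta_+/\theta_-).
\end{equation}
There is a unique boost of the frame $(\nu,n)$ after which $\tau=0$. In that frame $H=\sH$ and $k(\nu,\cdot)=\sa$. Hence $\sH$ and $\sa$ do not depend on the slice through $\Sigma$. Neither do the flux forms $\mathbf e=\langle\E,\nu\rangle dA$ and $\mathbf b=\langle\B,\nu\rangle dA$.

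We call $\Sigma$ \emph{$(R,\eps)$-round} if, under an equivariant identification with the unit sphere $(S^2,\sigma)$,
\begin{equation}
\|R^{-2}\gamma-\sigma\|_{C^6}+\|R\,\sH-2\|_{C^6}+\|\sa\|_{C^6}+R^{-1}\|\mathbf e\|_{C^6}+R^{-1}\|\mathbf b\|_{C^6}\leq\eps.
\end{equation}
Its Hawking mass and axial momentum are
\begin{equation}
m_H(\Sigma)=\sqrt{\frac{|\Sigma|}{16\pi}}\left(1-\frac1{16\pi}\int_\Sigma\sH^2\,dA\right),\qquad p(\Sigma)=\frac R{8\pi}\int_{S^2}\sa(\nabla^\sigma x_3)\,d\sigma.
\end{equation}
The use of $\sa$ to detect momentum goes back to Chen--Wang--Yau \cite{CWY11}.

\begin{lemma}\label{lem:spheres}
In each setting of Theorems~\ref{thm:null} and~\ref{thm:hyp}, the level sets $\Sigma_r$ of $r$ in the hypersurface are untrapped and $(r,O(r^{-1}))$-round for large $r$. Moreover $m_H(\Sigma_r)\to E$ and $|p(\Sigma_r)|\to|P|$.
\end{lemma}

\begin{proof}
Time reversal changes only the sign of $\sa$, so we work at future null infinity. We show that $\mathbf e,\mathbf b=O(1)$ and
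\begin{equation}\label{expansions}
\begin{gathered}
\gamma=r^2\big(\sigma+O(r^{-1})\big),\qquad dA=r^2\big(1+O(r^{-2})\big)d\sigma,\\
\sH^2=\frac4{r^2}-\frac{8\mu}{r^3}+O(r^{-4}),\qquad\sa=\frac{-d\mu+\frac12\Div_\sigma C}r+O(r^{-2}),
\end{gathered}
\end{equation}
with all angular derivatives. Here $C$ is bounded and trace-free, and $\mu$ is bounded with $\frac1{4\pi}\int\mu\,(1,x_3)\,d\sigma\to(E,P)$. This suffices, because $\Div_\sigma C$ is orthogonal to the conformal Killing form $dx_3$, and so
\[
m_H=\frac1{4\pi}\int\mu\,d\sigma+O(r^{-1}),\qquad p=-\frac1{4\pi}\int\mu x_3\,d\sigma+O(r^{-1}).
\]

\emph{Null hypersurfaces.} Here $\Nul=\{u=0\}$ near infinity. In \eqref{bondi} take $n+\nu=\del_r$ and $n-\nu=e^{-2\beta}(2\del_u+2U-r^{-1}V\del_r)$. Then
\[
\theta_+=\frac2r,\qquad\theta_-=e^{-2\beta}\Big(\frac{2V}{r^2}-2\Div_\sigma U\Big),\qquad k(\nu,\del_A)=\del_A\beta+\frac{r^2}2e^{-2\beta}q_{AB}\del_rU^B.
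\]
This gives \eqref{expansions} with $\mu=\mu_B-\frac14\Div_\sigma\Div_\sigma C$. The last term is orthogonal to $1$ and $x_3$. The flux forms are bounded because the Maxwell form and its dual extend smoothly.

\emph{Spacelike hypersurfaces reaching null infinity.} Now $\Sigma_r$ is a graph $u=f(x)$ with $f=O(r^{-1})$ in every $C^j$. In the frame $\del_u,\del_r,r^{-1}\del_A$, the connection coefficients of $\bg$ and their $(u,x)$-derivatives are $O(r^{-1})$. At each point, the graph is tilted by $O(r^{-2})$ against the coordinate sphere through that point, and the Hessian of $f$ has norm $O(r^{-3})$. So the null expansions, and the norm of the normal connection, differ from those of that coordinate sphere by $O(r^{-3})$. Also $C$ and $\mu_B$ at $u=f$ differ from their values at $u=0$ by $O(r^{-1})$. These changes, and that of $\gamma$, fall within the errors in \eqref{expansions}.

\emph{Asymptotically hyperboloidal ends.} Let $e_\perp=e(\nu,\nu)$, and let $e_\top$ and $\varpi_\top$ be the tangential traces. Then
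\[
H=\frac{2\sqrt{1+r^2}}r+\dot H,\qquad\dot H=-e_\perp+\tfrac12\nu(e_\top)+O(r^{-4}),\qquad\tau=2+\varpi_\top.
\]
Put $\mu=\frac12r^3(\varpi_\top-\dot H)$. The expansion of $\sH^2$ follows. Since $k(\nu,\cdot)$ and $d\log\theta_+$ are $O(r^{-2})$ as forms on $S^2$, we get $\sa=d\log\sH+O(r^{-2})$. Thus \eqref{expansions} holds with $C=0$. Finally $(\Div_be-d\tr_be)(\nu)=2e_\perp-e_\top-\nu(e_\top)+O(r^{-4})$, so the integrand in \eqref{AHmass} is
\[
W\big(2e_\perp-\nu(e_\top)+2\varpi_\top\big)+O(r^{-3})=4r^{-3}W\mu+O(r^{-3}).
\]
This identifies the limits of the moments of $\mu$.
\end{proof}

\section{Electrovacuum extensions with controlled mass}\label{sec:ext}

The following is the main result of this section. We write $O_\infty(r^{-j})$ when each Cartesian derivative gains one power of decay.

\begin{theorem}\label{thm:ext}
For every $\vartheta>0$ there are constants $\eps_0,C>0$ with the following property. Let $\Sigma$ be an $(R,\eps)$-round sphere, $0<\eps\leq\eps_0$, in the interior of an axisymmetric electrovacuum data set, and let $\Omega$ be the region on its inner side. Then $\Omega\cup_\Sigma([1,\infty)\times S^2)$ carries smooth axisymmetric electrovacuum data, and there is a sphere $\Sigma_0\subset\Omega$ close to $\Sigma$, such that:
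\begin{enumerate}
\item The new data equal the old data inside $\Sigma_0$ and near $\Sigma_0$.
\item The region outside $\Sigma_0$ has a piecewise smooth foliation by untrapped spheres, starting at $\Sigma_0$.
\item In a Cartesian chart at infinity, $\eta$ is the standard rotation and
\begin{equation}\label{AF}
g_{ij}-\delta_{ij}=O_\infty(r^{-1}),\qquad k=O_\infty(r^{-3}),\qquad(\E,\B)=(\Q_e,\Q_b)\frac x{r^3}+O_\infty(r^{-3}).
\end{equation}
\item The ADM momentum vanishes, and $\mADM\leq m_H(\Sigma)+(1+\vartheta)|p(\Sigma)|+CR\eps^2$.
\end{enumerate}
\end{theorem}

The proof occupies the rest of the section. By scaling we take $R=1$. Unless stated otherwise, constants depend only on $\vartheta$. Fix a smooth cutoff $\zeta$ with $\zeta=1$ on $(-\infty,\frac12]$ and $\zeta=0$ on $[1,\infty)$.

\subsection{The constraints as a radial system}

On a product $I\times S^2$ write
\[
g=N^2dr^2+\gamma,\qquad k=\kappa\,\nu^\flat\otimes\nu^\flat+\nu^\flat\otimes\alpha+\alpha\otimes\nu^\flat+\tfrac12\tau\gamma+T,
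\]
where $\alpha,T$ are tangential and $T$ is trace-free. Let $A=\frac12\del_r\gamma$ and $h=\tr_\gamma A$, so that $H=h/N$. We encode the fields by the 2-forms $\bE=\iota_\E dV_g$ and $\bB=\iota_\B dV_g$. The Maxwell constraints say that these are closed, a condition independent of $N$.

Let $Z=2(\E\times\B)^\flat$, and let $K$ be the Gauss curvature of $\gamma$. By the Gauss and Codazzi equations, the other constraints are equivalent to
\begin{align}
\del_rH&=-\Delta N+N\Big(K-\tfrac12H^2-\tfrac12N^{-2}|A|^2+\kappa\tau+\tfrac14\tau^2-|\alpha|^2-\tfrac12|T|^2-|\E|^2-|\B|^2\Big),\label{eq:H}\\
\del_r\tau&=N\Div\alpha+2\alpha(\nabla N)+h\kappa-\tfrac12h\tau-\langle A,T\rangle-NZ(\nu),\label{eq:tau}\\
\del_r\alpha&=\tfrac12(N\,d\tau-\tau\,dN)-h\alpha-\Div(NT)+d(N\kappa)+NZ^\top,\label{eq:alpha}
\end{align}
where all operators refer to $\gamma$. Following \cite{Rac16}, we first regard $(\gamma,\kappa,T,\bE,\bB)$ as \emph{free data} and solve for $(H,\tau,\alpha)$, with $N=h/H$. With $H$ as the unknown, no radial derivative of $A,\kappa,T,\bE,\bB$ appears. These may therefore be changed abruptly. The required existence statement is Lemma~\ref{lem:wp}.

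\subsection{Passing to the rest frame of $\Sigma$}

A neighborhood of $\Sigma$ embeds in its Einstein--Maxwell development, and the circle action extends by uniqueness \cite{CB09}. Use the coordinates $(s,w,x)\mapsto\exp_x(s\nu+wn)$ near $\Sigma$. The given slice is a graph $w=F(s,x)$ with $F=O(s^2)$.

The outward normal for which $\tau=0$ is proportional to $\nu+\lambda n$, where $\lambda=-\tau/H$ satisfies $|\lambda|<1$. Choose $\psi\in C_c^\infty(-1,1)$ with $\psi(0)=0$, $\psi'(0)=1$ and $|\psi'|\leq1$. Replace $F$ by
\[
F+\delta_0\,\psi(s/\delta_0)\,\lambda(x).
\]
On $|s|\leq2\delta_0$ this function has $s$-derivative $\lambda\psi'+O(\delta_0)$ and angular derivatives $O(\delta_0)$. So its graph is spacelike for small $\delta_0$. Its level sets of $s$ tend smoothly to $\Sigma$ as $\delta_0\to0$, and are therefore untrapped. Fix such a $\delta_0$ and let $\Sigma_0=\{s=-2\delta_0\}$.

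The new slice carries exact electrovacuum data, contains $\Sigma$, and has $(H,\tau,\alpha)=(\sH,0,\sa)$ on $\Sigma$. Introduce Gaussian coordinates in it with $\Sigma=\{r=1\}$, and denote its free data near $r=1$ by $(\gamma^o,\kappa^o,T^o,\bE^o,\bB^o)$. These are smooth, but $A^o$, $\kappa^o$, $T^o$ and the tangential fields need not be small.

\subsection{Transition to round spheres}

We first fix the pulse. Let $\varrho$ be the distance to the axis in $\R^3$, and let $\chi\not\equiv0$ be an invariant bump function supported in $\{\frac32<r<2\}$ away from the axis. Set
\[
\B_1=\nabla\big(j^{-1}\chi\cos(jx_3)\big)\times\nabla\phi,\qquad\E_1=\B_1\times\del_3.
\]
Both fields are invariant and divergence-free, the second because it is azimuthal. They satisfy $(\E_1\times\B_1)\cdot\del_3=|\E_1|^2$. The axial component of $\B_1$ is $O(j^{-1})$, while $|\E_1|=\varrho^{-1}|\chi\sin(jx_3)|+O(j^{-1})$. Taking $j$ large and rescaling, we arrange that
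\begin{equation}\label{pulse}
\frac1{4\pi}\int(\E_1\times\B_1)\cdot\del_3\,dx=1,\qquad\frac1{8\pi}\int|\E_1|^2+|\B_1|^2\,dx\leq1+\vartheta.
\end{equation}

Let $\omega$ be the area form of $\sigma$. Choose invariant 1-forms $a_e,a_b$ on $S^2$, of size $O(\eps)$ in $C^6$, with $da_e=\mathbf e-\Q_e\omega$ and $da_b=\mathbf b-\Q_b\omega$. For a parameter $|t|\leq\sqrt\eps$ and $\zeta_1=\zeta(2r-2)$, define
\begin{gather*}
\gamma^*=r^2\big(\sigma+\zeta_1(\gamma_\Sigma-\sigma)\big),\\
\bE^*=\Q_e\omega+d(\zeta_1a_e)+t\,\iota_{\E_1}dx,\qquad\bB^*=\Q_b\omega+d(\zeta_1a_b)+|t|\,\iota_{\B_1}dx.
\end{gather*}
The closed form $\bE^o-\bE^*$ pulls back to zero on $\{r=1\}$. Nearby it therefore equals $d\lambda_e$, where $\lambda_e=\int_1^r\iota_{\del_r}(\bE^o-\bE^*)\,dr=O(r-1)$. Define $\lambda_b$ in the same way. With $\zeta_\delta=\zeta((r-1)/\delta)$, our free data on $[1,4]\times S^2$ are
\begin{equation}
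\begin{gathered}
\gamma=\gamma^*+\zeta_\delta(\gamma^o-\gamma^*),\qquad\kappa=\zeta_\delta\kappa^o,\qquad T=\zeta_\delta T^o,\\
\bE=\bE^*+d(\zeta_\delta\lambda_e),\qquad\bB=\bB^*+d(\zeta_\delta\lambda_b).
\end{gathered}
\end{equation}
We solve \eqref{eq:H}--\eqref{eq:alpha} with initial values $(\sH,0,\sa)$.

\emph{The layer $1\leq r\leq1+\delta$.} Since $\gamma^o-\gamma^*$, $\lambda_e$ and $\lambda_b$ vanish at $r=1$, the free data and $A$ are bounded in $C^6(S^2)$ independently of $\delta$. The bound depends on the given data. Also
\[
h=2+\big(\zeta_\delta+(r-1)\zeta_\delta'\big)(\sH-2)+O(\delta)\geq1
\]
when $\eps_0$ and $\delta$ are small. By Lemma~\ref{lem:wp}, the solution exists across the layer for small $\delta$, and its $H^4$ energy grows by at most $o(1)$ as $\delta\to0$. Its radial derivative is bounded, so $(H,\tau,\alpha)$ changes by $o(1)$ in $C^0$. Fix $\delta$, independently of $t$, so that each of these errors, and the change in $\gamma$, is at most $\eps^2$. By uniqueness the solution agrees with the bent slice on $[1,1+\delta/2]$. The two pieces thus join smoothly.

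\emph{The region $1+\delta\leq r\leq4$.} Here $\kappa=T=0$, the tensors $\gamma$ and $A$ are within $O(\eps)$ of their Euclidean values, and $\bE,\bB=O(\sqrt\eps)$. By Lemma~\ref{lem:wp}, if $\eps_0$ is small there is a smooth solution with
\begin{equation}\label{small}
\|H-2/r\|_{H^4}+\|\tau\|_{H^4}+\|\alpha\|_{H^4}\leq C\eps.
\end{equation}
It is invariant by uniqueness and depends continuously on $t$. The equations bound the radial derivatives by $C\eps$, in $H^2$ for $H$ and in $H^3$ for $\tau,\alpha$. Denote this solution by $(N^1,\tau^1,\alpha^1)$.

\subsection{Removing the second fundamental form}

For $r\geq2$ we have $\gamma=r^2\sigma$, $(\E,\B)=(\Q_e,\Q_b)r^{-2}\nu$ and $Z=0$. We keep these, and now exchange the roles of $(\tau,\alpha)$ and $(\kappa,T)$.

Let $\mathcal K$ be the span of $dx_3$ and $\eta^\flat=\sin^2\theta\,d\phi$. These are the invariant conformal Killing forms of $\sigma$. Let $\Pi$ be the $L^2$ projection onto $\mathcal K$. An invariant 1-form orthogonal to $\mathcal K$ is the $\sigma$-divergence of a unique trace-free symmetric tensor. The solution operator $\mathcal T$ gains one derivative.

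On $[2,4]\times S^2$ we prescribe
\[
\tau=\zeta(r-2)\tau^1,\qquad\alpha=\zeta(r-2)\alpha^1+r^{-2}\xi(r),
\]
and take as unknowns $N$ and $\xi:[2,4]\to\mathcal K$, with $N(2)=N^1(2)$ and $\xi(2)=0$. Define
\begin{equation}\label{kappaT}
\begin{gathered}
\kappa=\frac r2\Big(\del_r\tau+\frac\tau r-N\Div\alpha-2\alpha(\nabla N)\Big),\qquad T=r^2N^{-1}\,\mathcal T(1-\Pi)\mathcal F,\\
\mathcal F=d(N\kappa)+\tfrac12(N\,d\tau-\tau\,dN)-r^{-2}\del_r\big(r^2\zeta(r-2)\alpha^1\big).
\end{gathered}
\end{equation}
Then \eqref{eq:tau} holds, and \eqref{eq:H} and \eqref{eq:alpha} reduce to
\begin{equation}\label{reduced}
2r\,\del_rN=N^2\Delta_\sigma N+N-N^3+r^2N^3\mathcal W,\qquad\xi'=r^2\Pi\mathcal F,
\end{equation}
where $\mathcal W=\Q^2r^{-4}+|\alpha|^2+\frac12|T|^2-\kappa\tau-\frac14\tau^2$.

We seek invariant solutions with $N-1\in L^2_rH^4\cap H^1_rH^2\subset C^0_rH^3$ and $\xi\in C^1$. The parameters are
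\[
(N^1(2)-1,\ \tau^1,\ \alpha^1,\ \Q)\in H^3\times C^1_rH^3\times C^1_rH^3\times\R,
\]
and they have norm $O(\eps)$. Since $H^2(S^2)$ is an algebra, $\kappa$, $T$ and $\mathcal W$ are smooth functions of the unknowns and parameters with values in $C^0_rH^2$. So \eqref{reduced} is a smooth equation in $L^2_rH^2\times C^0$.

When the parameters vanish, $(N,\xi)=(1,0)$ is a solution. The term $\mathcal W$ is quadratic there. The linearization is therefore the direct sum of $2r\del_r-\Delta_\sigma+2$ and a linear ordinary differential operator on $\xi$. Together with the initial conditions, this is an isomorphism. The implicit function theorem gives a unique small solution. It has size $O(\eps)$ and depends continuously on $t$.

This solution is smooth. Indeed, if $N\in L^2_rH^{i+2}\cap C^0_rH^{i+1}$ with $i\geq2$, then $\mathcal W\in L^2_rH^{i+1}$. Linear parabolic regularity then raises $i$ by one, and the equations supply the radial derivatives.

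On $[2,\frac52]$ the pair $(N^1,0)$ also solves \eqref{reduced}, with $\kappa=T=0$. The same argument on this shorter interval shows that the two solutions agree there. We may thus replace the data of the previous subsection by the new solution for $r\geq2$.

At this point we have smooth electrovacuum data up to $r=4$, for every $|t|\leq\sqrt\eps$. All leaves are untrapped, since $H-2/r$ and $\tau$ are $O(\eps)$.

\subsection{Cancelling the momentum}

Identify $[1,4]\times S^2$ with a Euclidean annulus, put $\mathcal P=k-(\tr_gk)g$, and define
\[
\mathfrak p(r)=\frac1{8\pi}\int_{\Sigma_r}\mathcal P(\nu,\del_3)\,dA=\frac1{8\pi}\int_{\Sigma_r}\Big(\frac1r\alpha(\nabla^\sigma x_3)-N\tau x_3\Big)dA.
\]
Here $x_3$ is the coordinate function on $S^2$. By the choice of $\delta$, $\mathfrak p(1+\delta)=p(\Sigma)+O(\eps^2)$.

On $[1+\delta,4]\times S^2$ we have $k=O(\eps)$ pointwise and $\nabla\del_3=O(\eps)$ in $L^2$. Moreover
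\begin{equation}\label{fields}
\E=t\E_1+O(\eps),\qquad\B=|t|\B_1+O(\eps).
\end{equation}
Apply the divergence theorem to $\mathcal P(\del_3,\cdot)$, using \eqref{constraints} and \eqref{pulse}. This gives
\begin{equation}
\mathfrak p(3)=p(\Sigma)+t|t|+O(|t|\eps+\eps^2).
\end{equation}
Since $|p(\Sigma)|\leq\eps/2$, the right side has opposite signs at $t=\pm\sqrt\eps$ when $\eps_0$ is small. By continuity we can fix $t$ with $\mathfrak p(3)=0$. Young's inequality then gives
\begin{equation}\label{tbound}
t^2\leq(1+\vartheta)|p(\Sigma)|+C\eps^2.
\end{equation}

For $r\geq3$ we have $\tau=0$ and $\alpha=r^{-2}\xi$. Write $\xi=\xi_1dx_3+\xi_2\eta^\flat$. Then $\mathfrak p=\xi_1/(3r)$, so $\xi_1(3)=0$. On this range
\[
N\kappa=-\tfrac12r^{-3}\Div_\sigma(N^2\xi),\qquad\mathcal F=d(N\kappa).
\]
Both are linear in $\xi$, and both vanish when $\xi=\eta^\flat$ because $N$ is invariant. The second equation of \eqref{reduced} now shows that $\xi_1\equiv0$ and that $\xi_2=O(\eps)$ is constant. Hence, for $3\leq r\leq4$,
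\begin{equation}\label{tail}
\kappa=\tau=0,\qquad T=0,\qquad\alpha=\xi_2r^{-2}\eta^\flat,\qquad\mathcal W=\frac{\Q^2}{r^4}+\frac{\xi_2^2\sin^2\theta}{r^6}.
\end{equation}

\subsection{The end and its mass}

Use \eqref{tail} for all $r\geq3$. The momentum constraints then hold for every invariant $N$, and only the first equation of \eqref{reduced} remains. This is Bartnik's equation \cite{Bar93}. In terms of $\mu=\frac r2(1-N^{-2})$ it reads
\begin{equation}
r\del_r\mu=\tfrac12N^2\Delta_\sigma\mu+\tfrac32N\langle\nabla N,\nabla\mu\rangle_\sigma+\tfrac12r^3\mathcal W.
\end{equation}
The last term is $O(\eps^2/r)$, so the maximum principle gives $|\mu|\leq C\eps$. Thus $N=1+O(\eps/r)$, and the equation for $N$ is uniformly parabolic in the time variable $\log r$. The solution therefore exists for all $r$, with uniform bounds on all derivatives for $r\geq4$. Linear interior estimates then show that $\mu$ and all its derivatives along $r\del_r$ and $S^2$ are $O(\eps)$ there. This proves \eqref{AF}. The new leaves have $H>0=\tau$, so statements (1)--(3) hold. The ADM momentum vanishes because $k=O(r^{-3})$.

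It remains to estimate the mass. Let $\mathfrak m(r)=\sqrt{|\Sigma_r|/16\pi}\,\big(1-\frac1{16\pi}\int_{\Sigma_r}H^2\big)$. Then $\mathfrak m(1+\delta)=m_H(\Sigma)+O(\eps^2)$, and $\mADM=\lim\frac1{4\pi}\int\mu\,d\sigma=\lim\mathfrak m(r)$. Let $\bar h$ be the average of $h$ on $\Sigma_r$, and $\mathring A$ the trace-free part of $A$. Equation \eqref{eq:H} and the Gauss--Bonnet theorem give the Geroch identity
\begin{equation}
\mathfrak m'=\frac1{16\pi}\sqrt{\frac{|\Sigma_r|}{16\pi}}\int_{\Sigma_r}h\big(R_g+N^{-2}|\mathring A|^2\big)-2\langle\nabla H,\nabla N\rangle-(h-\bar h)\big(2K-\tfrac12H^2\big)\,dA.
\end{equation}
For $r\geq4$ the right side is $O(\eps^2r^{-2})$. For $1+\delta\leq r\leq4$, each of $k$, $\mathring A$, $\nabla H$, $\nabla N$, $h-2/r$ and $2K-\frac12H^2$ is $O(\eps)$. Hence on that interval
\[
\mathfrak m'=\frac1{8\pi}\int_{\Sigma_r}|\E|^2+|\B|^2\,dA+O(\eps^2).
\]
Integrating, and using \eqref{pulse} and \eqref{fields}, we find
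\[
\mADM\leq m_H(\Sigma)+(1+\vartheta)t^2+C(|t|\eps+\eps^2).
\]
By \eqref{tbound} and Young's inequality, this is statement (4) with $(1+\vartheta)^3$ in place of $1+\vartheta$. Since $\vartheta$ is arbitrary, Theorem~\ref{thm:ext} is proved.\qed

\section{Horizons and an inequality at finite radius}\label{sec:horizons}

We use two results from the literature. The first is the numerical part of the main theorem of \cite{OAIa}, specialized to our asymptotics.

\begin{theorem}[\cite{OAIa}]\label{thm:AF}
Let $(M,g,k,\E,\B)$ be an axisymmetric electrovacuum exterior which satisfies \eqref{AF} in a chart where $\eta$ is the standard rotation. If its boundary is a horizon of area $\A\geq\A_0$, then $\mADM\geq\mKN(\A)$.
\end{theorem}

The statement in \cite{OAIa} also assumes that the ADM energy is positive. This follows from the three-dimensional theorem of \cite{OAIb}, which gives $E_{\rm ADM}>|P_{\rm ADM}|$ under the dominant energy condition when the boundary is weakly trapped.

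The second result is the area inequality of Gabach Cl\'ement--Jaramillo--Reiris \cite{GJR13}. It states that an axisymmetric MOTS sphere in electrovacuum has $\A\geq\A_0$ if it is stable, that is, if $\theta_+$ has nonnegative variation along $\varphi\nu$ for some invariant $\varphi>0$.

A horizon is stable. To see this, let $\varphi$ be the principal eigenfunction of the stability operator \cite{AMS08}, which is positive and invariant. If the eigenvalue were negative, a small variation along $\varphi\nu$ would be a weakly trapped enclosing surface. Thus \emph{every horizon has $\A\geq\A_0$}.

\subsection{Untrapped foliations}

\begin{lemma}\label{lem:fol}
Let $M$ be an exterior whose boundary $S$ is a MOTS. Then $S$ is a horizon in either of the following cases.
\begin{enumerate}
\item The region outside a sphere $\Sigma_0$ has a piecewise smooth foliation by untrapped spheres, and $S$ is a horizon of the open region inside some leaf beyond $\Sigma_0$.
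\item The interior of $M$ is foliated by untrapped spheres which converge smoothly to $S$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\Gamma=\del D$ be an enclosing surface. If $\Gamma$ meets the foliated region, it touches some leaf from the inside, with the same normal. At that point $\theta_+(\Gamma)$ is at least the expansion of the leaf, which is positive. So a weakly trapped $\Gamma$ avoids the foliated region. This gives the second property of a horizon in both cases.

The unit normal field of the foliation has divergence $H>0$. Let $\Sigma_1$ be a leaf transverse to $\Gamma$, and apply the divergence theorem to the part of $M\setminus D$ outside $\Sigma_1$. This gives
\begin{equation}\label{calib}
|\Sigma_1\setminus D|\leq|\Gamma\cap\{\text{outside of }\Sigma_1\}|.
\end{equation}
In case (1), take $\Sigma_1$ just beyond $\Sigma_0$. By \eqref{calib}, adding the outside of $\Sigma_1$ to $D$ does not increase the boundary area. After rounding corners, the hypothesis gives $|\Gamma|\geq|S|$. In case (2), let $\Sigma_1\to S$ in \eqref{calib}. Then $|S\setminus\Gamma|\leq|\Gamma\setminus S|$, and again $|\Gamma|\geq|S|$.
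\end{proof}

\begin{proposition}\label{prop:finite}
In the setting of Theorem~\ref{thm:ext}, suppose that $\Omega\setminus\Sigma$ is an exterior whose boundary $S$ is a horizon. Then $|S|\geq\A_0$ and
\begin{equation}
\mKN(|S|)\leq m_H(\Sigma)+(1+\vartheta)|p(\Sigma)|+CR\eps^2.
\end{equation}
\end{proposition}

\begin{proof}
Take the extension given by Theorem~\ref{thm:ext}. It is unchanged near $S$, so the area, charge and angular momentum of $S$ are unchanged. By Lemma~\ref{lem:fol}(1), $S$ is a horizon of the extension. Hence $|S|\geq\A_0$ and Theorem~\ref{thm:AF} applies. The claim follows from Theorem~\ref{thm:ext}(4).
\end{proof}

\subsection{Horizons near a null hypersurface}

\begin{proposition}\label{prop:null}
Let $\Nul$ and $S$ be as in Theorem~\ref{thm:null}, and let $\Sigma$ be an untrapped sphere which is a cross-section of $\Nul$ disjoint from $S$. For small $\delta>0$ there are invariant spacelike hypersurfaces $\Omega_\delta\cong[0,1]\times S^2$, with inner boundary $S_\delta$ and outer boundary $\Sigma_\delta$, such that:
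\begin{enumerate}
\item $\Sigma_\delta\to\Sigma$ smoothly as $\delta\to0$.
\item $S_\delta$ is a horizon of $\Omega_\delta\setminus\Sigma_\delta$.
\item $S_\delta$ has the same $\Q$ and $\J$ as $S$, and $\liminf_{\delta\to0}|S_\delta|\geq|S|$.
\end{enumerate}
\end{proposition}

\begin{proof}
Parametrize the part of $\Nul$ between $S$ and $\Sigma$ equivariantly by $(s,x)\in[0,1]\times S^2$, with $\del_s$ along the generators, and extend it slightly at both ends. The expansion along $\del_s$ is positive near null infinity. By the Raychaudhuri equation it is positive everywhere. In particular, every cross-section has area at least $|S|$.

\emph{Step 1: a spacelike slice.} Let $L_0$ be the future null normal to the level sets of $s$ with $\bg(L_0,\del_s)=1$. Use the coordinates $(w,s,x)\mapsto\exp_{(s,x)}(wL_0)$. Then $\bg_{sw}=1+O(w)$, while $\bg_{ss}$, $\bg_{sA}$, $\bg_{wA}$ and $\bg_{ww}$ are $O(w)$. Put $\varphi(s)=e^{\Lambda s}-1$ and $M_\delta=\{w=\delta\varphi(s)\}$. The induced metric on $M_\delta$ has
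\[
g_{ss}=\delta\big(2\varphi'+O(\varphi)\big)+O(\delta^2),\qquad g_{sA}=O(\delta),
\]
where the constant in $O(\varphi)$ does not depend on $\Lambda$. Fix $\Lambda$ large. Then $M_\delta$ is spacelike for small $\delta>0$, and it contains $S$. Let $\Sigma_\delta=M_\delta\cap\{s=1\}$.

\emph{Step 2: a flow of graphs.} Let $\Theta_\delta[v]$ be the expansion of the graph $s=v(x)$ in $M_\delta$ along its future outgoing null normal $L$, normalized by $\bg(L,\del_s)=1$. For $\delta>0$ it is a positive multiple of $\theta_+$. On functions with bounded gradient, $\Theta_\delta$ is a quasilinear operator depending smoothly on $\delta$, up to and including $\delta=0$. At $\delta=0$ we have $L=L_0-\gamma^{AB}v_B\del_A-\frac12|dv|^2\del_s$, and hence
\begin{equation}
\Theta_0[v]=-\gamma^{AB}(v,x)\nabla^\sigma_A\nabla^\sigma_Bv+G(x,v,dv).
\end{equation}
Here $G$ is a polynomial of degree at most two in $dv$, because $\nabla_s\del_s$ is parallel to $\del_s$ and $\nabla_A\del_s$ is tangent to $\Nul$. For small $\delta\geq0$ we have $\Theta_\delta[0]\leq0<\Theta_\delta[1]$. So the flow
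\begin{equation}\label{flow}
\del_tv=-\Theta_\delta[v]
\end{equation}
preserves the condition $0\leq v\leq1$.

For $\delta=0$, equation \eqref{flow} is uniformly parabolic, and it can be written in divergence form with quadratic gradient growth. By \cite[Chapter V]{LSU68}, every $C^{2,1/2}$ initial value with $0\leq v\leq1$ has a global solution. This solution satisfies $\|v(1)\|_{C^3}\leq K_0$, where $K_0\geq1$ is independent of the initial value.

The set $\mathcal V=\{0\leq v\leq1,\ \|v\|_{C^3}\leq K_0+1\}$ has compact closure in $C^{2,1/2}$. Apply the implicit function theorem in parabolic H\"older spaces, together with interior Schauder estimates. By compactness, for all sufficiently small $\delta$ and all initial values in $\mathcal V$, the solution of \eqref{flow} exists on $[0,1]$, is uniformly bounded in $C^{2,1/2}$, and is within $1$ of the $\delta=0$ solution in $C^3$ at time one. It therefore returns to $\mathcal V$. By iteration, the solution with $v(0)=1$ exists for all time, with derivative bounds independent of $t$ and $\delta$. It is invariant by uniqueness.

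\emph{Step 3: the horizon.} The function $\Theta_\delta[v]=-\del_tv$ solves a linear parabolic equation and is initially positive, so it stays positive. Hence $v(t)$ decreases strictly and converges smoothly to some $v_\infty\geq0$ with $\Theta_\delta[v_\infty]=0$. Let $S_\delta$ be the graph of $v_\infty$, and let $\Omega_\delta=M_\delta\cap\{v_\infty\leq s\leq1\}$.

The graphs of $v(t)$ foliate $\Omega_\delta\setminus S_\delta$ and have $\theta_+>0$. Their other outward null normal is close to $\del_s$. By the uniform $C^2$ bound, the expansion along it is within $O(\delta)$ of the expansion of $\Nul$. So $\theta_->0$ for small $\delta$, and Lemma~\ref{lem:fol}(2) shows that $S_\delta$ is a horizon.

The spheres $S$ and $S_\delta$ are homologous in $M_\delta$, so they have the same $\Q$ and $\J$. Finally, $|S_\delta|$ is within $O(\delta)$ of the area of the cross-section $s=v_\infty$ of $\Nul$, which is at least $|S|$.
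\end{proof}

\section{Proof of the main results}

\begin{proof}[Proof of Theorems~\ref{thm:null} and~\ref{thm:hyp}]
Let $m_*=\mKN(\max\{\A,\A_0\})>0$. In Theorem~\ref{thm:hyp} the boundary is a horizon, so $\A\geq\A_0$ and $m_*=\mKN(\A)$.

Fix $\vartheta>0$ and a frame at infinity, that is, a choice of $\sigma$ in \eqref{bondi} or of the chart in \eqref{AH}. By Lemma~\ref{lem:spheres}, the spheres $\Sigma_r$ are $(r,\eps)$-round with $\eps=O(r^{-1})$. We claim that for large $r$
\begin{equation}\label{finiter}
m_*\leq m_H(\Sigma_r)+(1+\vartheta)|p(\Sigma_r)|+O(r^{-1}).
\end{equation}

In the setting of Theorem~\ref{thm:hyp}, this is Proposition~\ref{prop:finite} applied to the region inside $\Sigma_r$.

In the setting of Theorem~\ref{thm:null}, apply Proposition~\ref{prop:null} with $\Sigma=\Sigma_r$. For small $\delta$ the sphere $\Sigma_\delta$ is $(r,2\eps)$-round, so Proposition~\ref{prop:finite} applies to $\Omega_\delta$. We have $|S_\delta|\geq\A_0$ and $|S_\delta|\geq\A-o(1)$, and $\mKN$ is increasing on $[\A_0,\infty)$. Letting $\delta\to0$ gives \eqref{finiter}.

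Now let $r\to\infty$ and then $\vartheta\to0$. We obtain
\[
m_*\leq E+|P|=\max\{E+P,\ E-P\}.
\]
This holds in every frame. A boost along the axis with rapidity $\lambda$ multiplies $E\pm P$ by $e^{\pm\lambda}$. Therefore
\[
0<m_*\leq\inf_{\lambda\in\R}\max\big\{e^\lambda(E+P),\ e^{-\lambda}(E-P)\big\}.
\]
If either of $E\pm P$ were nonpositive, the infimum would be nonpositive. Hence $E>|P|$, and the infimum equals $\sqrt{E^2-P^2}=m$.
\end{proof}

\appendix
\section{Estimates for the radial system}

Consider smooth free data on $[r_0,r_1]\times S^2$, where $1\leq r_0<r_1\leq4$. Assume that $h\geq\frac14$ and $\|\gamma-r^2\sigma\|_{C^6}\leq\frac1{10}$, and that $A,\kappa,T,\bE,\bB$ are bounded by $\Lambda$ in $C^6(S^2)$ for each $r$. Define
\begin{align*}
Y(r)&=\|H-2/r\|_{H^4}^2+\tfrac12\|\tau\|_{H^4}^2+\|\alpha\|_{H^4}^2,\\
D(r)&=\|\gamma-r^2\sigma\|_{C^6}+\|A-r\sigma\|_{C^6}+\|\kappa\|_{C^6}+\|T\|_{C^6}+\|\bE\|_{C^6}^2+\|\bB\|_{C^6}^2,
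\end{align*}
where the Sobolev norms are those of $\gamma$. Fix a universal $c>0$ such that $Y\leq c$ implies $\frac14\leq H\leq3$.

\begin{lemma}\label{lem:wp}
For smooth initial values with $Y(r_0)<c$, the system \eqref{eq:H}--\eqref{eq:alpha} has a unique smooth solution for as long as $Y<c$. It satisfies
\begin{equation}\label{energy}
Y'\leq C(\Lambda)\,(Y+D^2),
\end{equation}
and it depends continuously on the free data in the smooth topology.
\end{lemma}

\begin{proof}
With $N=h/H$, the principal part of \eqref{eq:H} is $\del_rH=\Div(hH^{-2}\nabla H)$, which is forward parabolic. The principal part of the other two equations is the symmetric hyperbolic system $\del_r\tau=N\Div\alpha$, $\del_r\alpha=\frac12N\,d\tau$. Local existence and uniqueness of smooth solutions are standard for such systems; see \cite{Rac16}. The electromagnetic terms are algebraic in $N$ and do not affect this.

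To prove \eqref{energy}, commute with up to four covariant derivatives and integrate by parts. The first equation contributes $-c_1\|\nabla H\|_{H^4}^2$, with $c_1=c_1(\Lambda)>0$. The terms with five derivatives of $\tau$ or $\alpha$ combine into $\int N\Div(\nabla^4\tau\cdot\nabla^4\alpha)$, up to curvature terms, and this is bounded by $CY$. Five derivatives of $H$ enter \eqref{eq:tau} and \eqref{eq:alpha} only through $\nabla N$. Those terms are absorbed by the parabolic term using Young's inequality.

The remaining terms are controlled by the product and commutator estimates in $H^4$. They involve at most six angular derivatives of the free data and of $A$, and no further radial derivative. The Euclidean free data have the solution $(H,\tau,\alpha)=(2/r,0,0)$, and the fields enter quadratically. So these terms are bounded by $C(Y+D^2)$.

The same computation in $H^i$, $i>4$, gives an inequality that is linear in the higher energy while $Y\leq c$. Hence the solution stays smooth and can be continued. The $L^2$ estimate for the difference of two solutions, interpolated with these bounds, gives continuous dependence.
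\end{proof}

\end{document}
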